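\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the Delannoy adic]
{Short proofs of the ergodic properties of the Delannoy adic system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of Petersen's theorems that identify the
ergodic measures of the Delannoy adic system and show that each of them is
totally ergodic. The first comes from reading one identity in two ways, the
second from a power of the adic map that replaces a corner of a path by a
diagonal. His theorem on the Nicomachus system follows with no asymptotics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An adic, or Bratteli-Vershik, transformation runs in order through the paths
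that lead to each vertex of a graph. Two of the first questions about such a
map are what its ergodic measures are and whether it has roots of unity as
eigenvalues. For the Pascal graph and its relatives see
\cite{PS,MP,Mela,Frick}. Petersen \cite{P} answered both questions for the
graph whose path counts are the Delannoy numbers. The purpose of this note is to
prove his results more simply.

In \cite{P} the Bernoulli measures are shown to be ergodic by the
Hewitt-Savage law \cite{HS}, and again by recurrence of a planar random walk.
Other ergodic measures are excluded by M\'ela's argument \cite{Mela}, which
follows ratios of path counts along generic paths. The shortest treatment of
such a problem that we know is by Vershik and Malyutin \cite[Section 3]{VM},
for commutative semigroups. (They compare only paths of equal length, so the
Delannoy case needs a small adaptation.) They show that ergodic measures are
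Bernoulli by a translation argument that goes back to \cite{CD,DSW}, and we
use that argument too. Their converse rests on the decomposition into
ergodic measures and the mutual singularity of Bernoulli measures. Here both
directions come at once from identity \eqref{eq:key}. The converse uses
only the familiar fact that exchangeable processes are stationary.

The main saving is in total ergodicity. The proof in \cite{P} combines an almost
everywhere convergence criterion for eigenvalues with a congruence, which is
obtained from Lucas' formula, three lemmas on binomial coefficients, and an
explicit sum for the Delannoy numbers. We keep Petersen's congruence and his
idea of rows that a path cannot avoid. The congruence is proved in one line,
in the manner of Fine's proof of Lucas' formula \cite{Fine}. The eigenvalue
criterion is replaced by an exact identity, Lemma \ref{lem:corner}, which is
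a relative of the Kink Lemma of \cite{MP}. Finally, a comparison with one
Bernoulli measure replaces the Pemantle-Wilson asymptotics \cite{PW} in the
treatment of the Nicomachus system. Beyond basic measure theory we use only
Poincar\'e recurrence, the Ergodic Theorem, and ergodicity of Bernoulli shifts.

We now define the systems. The {\em Delannoy graph} has vertex set
$\mathbb Z_+^2$, and from each vertex there are three edges, the steps
$h=(1,0)$, $d=(1,1)$, and $v=(0,1)$. With $A=\{h,d,v\}$, the space of infinite
paths from the origin is $X=A^{\mathbb N}$. The shift on $X$ is denoted by
$\sigma$. A finite word $w$ on $A$ {\em ends at} the sum of its steps, and
$[w]=\{wz:z\in X\}$ is its cylinder set. An equality or inequality between two
finite measures that holds on all cylinder sets holds on all Borel sets, by the
monotone class theorem.

As in \cite{P}, the edges into a vertex are ordered by $v<d<h$. Thus the words
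that end at $(n,k)\neq(0,0)$ form the ordered list
\begin{equation}\label{eq:list}
L(n,k)=\big(\,L(n,k-1)\,v,\quad L(n-1,k-1)\,d,\quad L(n-1,k)\,h\,\big).
\end{equation}
Here $Lt$ is the list $L$ with $t$ appended to each entry, $L(0,0)$ consists of
the empty word, and a list with a negative index is empty. For example,
$L(1,1)=(hv,d,vh)$. The length of $L(n,k)$ is the {\em Delannoy number}
$D(n,k)$, so that $D(0,0)=1$ and otherwise
\begin{equation}\label{eq:rec}
D(n,k)=D(n,k-1)+D(n-1,k-1)+D(n-1,k).
\end{equation}

If $w$ is not last in its list, write $w'$ for the next entry. The {\em adic
transformation} is given by
\begin{equation}\label{eq:T}
T(wz)=w'z \qquad (z\in X).
\end{equation}
This is consistent, because $(wt)'=w't$ by \eqref{eq:list}. The first entry of
$L(n,k)$ is $h^nv^k$ and the last is $v^kh^n$. Hence the set $X_{\min}$ of paths
whose prefixes are all first entries is countable, as is the set $X_{\max}$ of
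paths whose prefixes are all last entries. Formula \eqref{eq:T} gives a
bijection from $X\setminus X_{\max}$ to $X\setminus X_{\min}$, and we let $T$
fix the points of $X_{\max}$. (Fixing those of $X_{\min}$ as well affects none
of the theorems below.)

The {\em Nicomachus graph} is the Delannoy graph with every edge on the
horizontal axis doubled and every edge on the vertical axis tripled. Parallel
edges are ordered arbitrarily, and $T$ is defined in the same way. Since
$\frac12+\frac13+\frac16=1$, induction shows that this graph has $2^n3^k$
paths from the origin to $(n,k)$.

\section{Invariant measures}\label{sec:measures}

Measures are finite Borel measures, and ergodic measures are understood to be
invariant probability measures. A measure $\mu$ is {\em central} if $\mu[w]$
depends only on the vertex at which $w$ ends. We begin with two standard facts.

\begin{lem}\label{lem:central}
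For either graph, a non-atomic measure is $T$-invariant if and only if it is
central.
\end{lem}

\begin{proof}
Countable sets are null, and up to a countable set $T^{-1}[w']=[w]$. So an
invariant measure gives equal mass to consecutive entries of each list.
Conversely, a central measure is preserved by each map $wz\mapsto w'z$, and $T$
is a bijection off countable sets, pieced together from countably many such
maps.
\end{proof}

\begin{lem}\label{lem:dom}
Let $\mu$ be ergodic for a Borel map $S:X\to X$. If $\nu\leq\mu$ is an
$S$-invariant measure, then $\nu=\nu(X)\,\mu$.
\end{lem}

\begin{proof}
For a Borel set $B$, the ergodic averages of $1_B$ converge to $\mu(B)$
$\mu$-a.e., hence $\nu$-a.e. Integrate with respect to $\nu$.
\end{proof}

For $0<\beta<1$ let $\gamma=(1-\beta)/(1+\beta)$ and $\alpha=\beta\gamma$. These
are all the positive solutions of
\begin{equation}\label{eq:weights}
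\alpha+\beta+\gamma=1,\qquad \alpha=\beta\gamma .
\end{equation}
Let $\mu_\beta$ be the Bernoulli measure on $X$ that gives $h,v,d$ the
probabilities $\beta,\gamma,\alpha$, respectively. It is non-atomic. It is also
central, since $\mu_\beta[w]=\beta^n\gamma^k$ when $w$ ends at $(n,k)$.

\begin{thm}[{\cite[Theorem 2.2]{P}}]\label{thm:Del}
The non-atomic ergodic measures of the Delannoy adic system are exactly the
measures $\mu_\beta$, $0<\beta<1$.
\end{thm}

\begin{proof}
Let $\nu$ be a central measure. For $t\in A$ the words $tw$ and $wt$ end at the
same vertex, so
\begin{equation}\label{eq:key}
\nu[w]=\sum_{t\in A}\nu[wt]=\sum_{t\in A}\nu[tw].
\end{equation}
This says that $\nu$ is the sum of the three central measures
$\nu_t(B)=\nu(tB)$. It also says that $\nu$ is $\sigma$-invariant. Each reading
gives one half of the theorem.

(1) Let $\mu$ be non-atomic and ergodic for $T$. Each $\mu_t$ is non-atomic and
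central, hence $T$-invariant, and $\mu_t\leq\mu$. Lemma \ref{lem:dom} with $S=T$
gives $\mu[tw]=\mu[t]\,\mu[w]$, so $\mu$ is Bernoulli. Its weights satisfy
\eqref{eq:weights}, because $\mu[d]=\mu[hv]$. They are positive, since otherwise
$\mu$ would be the point mass at $hhh\dots$ or $vvv\dots$.

(2) Let $\mu=\mu_\beta$, and let $E$ be a $T$-invariant Borel set. The
restriction $\nu$ of $\mu$ to $E$ is non-atomic and $T$-invariant, hence central,
hence $\sigma$-invariant. Since $\mu$ is ergodic for $\sigma$, Lemma
\ref{lem:dom} with $S=\sigma$ gives $\nu=\mu(E)\,\mu$. Therefore
$\mu(E)=\mu(E)^2$.
\end{proof}

In the Nicomachus graph, the paths along the two axes form a $2$-odometer and a
$3$-odometer. As in \cite{P}, we disregard the point masses that come from the
convention fixing extreme paths.

\begin{thm}[{\cite[Theorem 2.1]{P}}]\label{thm:Nic}
The non-atomic ergodic measures of the Nicomachus adic system are the uniform
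measures on these two odometers.
\end{thm}

\begin{proof}
Let $\mu$ be a non-atomic invariant probability measure, and let $m(n,k)$ be the
common measure of the $2^n3^k$ disjoint cylinder sets that end at $(n,k)$. Then
$m(n,k)\leq 2^{-n}3^{-k}$. Beyond $(1,1)$ the graph is a copy of the Delannoy
graph, so $\nu(B)=\mu(dB)$ defines a non-atomic central measure on $X$. If $w$
ends at $(n,k)$, then
\[
\nu[w]=m(n+1,k+1)\leq 2^{-n}3^{-k}=\mu_{1/2}[w].
\]
By Theorem \ref{thm:Del} and Lemma \ref{lem:dom}, $\nu=c\,\mu_{1/2}$ for a
constant $c$. The set of paths that use the edge from $(n,0)$ to $(n+1,1)$
therefore has measure $2^nm(n+1,1)=c$. These sets are disjoint for
$n=0,1,2,\dots$, so $c=0$. Thus $m$ vanishes off the axes, and $\mu$ is carried
by the two odometers. Each of them is an invariant set on which the uniform
measure is the only central probability measure, and the theorem follows.
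\end{proof}

\section{Total ergodicity}\label{sec:total}

We return to the Delannoy system. The plan is to show that an eigenfunction
whose eigenvalue has prime order $p$ cannot be nearly constant on a cylinder set
that ends at a vertex with $p\nmid D(n,k)$. The first lemma supplies whole rows
of such vertices.

\begin{lem}[{\cite[Theorem 3.4]{P}}]\label{lem:row}
If $q$ is a power of the prime $p$, then
$D(n,q-1)\equiv(-1)^{(n\bmod q)}\pmod p$ for all $n\geq0$.
\end{lem}

\begin{proof}
Let $F_k=\sum_n D(n,k)x^n$. Then $F_0=1/(1-x)$, and \eqref{eq:rec} gives
$(1-x)F_k=(1+x)F_{k-1}$. In $\mathbb F_p[[x]]$ we have $(1-y)^q=1-y^q$, so
\[
F_{q-1}=\frac{(1+x)^{q}}{(1+x)(1-x)^q}
=\frac{1-(-x)^q}{(1+x)(1-x^q)}
=\frac{\sum_{j=0}^{q-1}(-x)^j}{1-x^q}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:corner}
If $w$ ends at $(n,k)$, then $T^{D(n,k)}(whvz)=wdz$ for all $z\in X$.
\end{lem}

\begin{proof}
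By \eqref{eq:list}, the list $L(n+1,k+1)$ begins with $L(n+1,k)v$ followed by
$L(n,k)d$, and the list $L(n+1,k)$ finishes with $L(n,k)h$. So the block
$L(n,k)hv$ is followed immediately by the block $L(n,k)d$. Hence $wd$ comes
exactly $D(n,k)$ places after $whv$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.5]{P}}]\label{thm:total}
The Delannoy adic system is totally ergodic for every ergodic measure $\mu$:
no root of unity other than $1$ is an eigenvalue of $T$ on $L^2(\mu)$.
\end{thm}

\begin{proof}
An atom of $\mu$ is periodic by Poincar\'e recurrence, and so it is fixed, since
$T$ only moves words forward in their lists. In that case $\mu$ is a point mass
and there is nothing to prove. So by Theorem \ref{thm:Del} we may assume that
$\mu=\mu_\beta$, with $\alpha,\beta,\gamma>0$.

Suppose that $f\circ T=\lambda f$, where $|f|=1$ and $\lambda\neq1$ is a root of
unity. Replacing $f$ by a power of itself, we may assume that $\lambda$ has prime
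order $p$. By ergodicity $f^p$ is constant a.e., so $f$ is constant on some set
$E$ of positive measure.

Let $q$ be a power of $p$ and let $w$ end at $(n,q-1)$. By Lemmas
\ref{lem:corner} and \ref{lem:row}, for a.e.\ $z$,
\[
f(wdz)=\lambda^{D(n,q-1)}f(whvz)\neq f(whvz),
\]
so at least one of $wdz$ and $whvz$ lies outside $E$. The sets $[wd]$ and $[whv]$
are disjoint subsets of $[w]$, each of measure $\alpha\,\mu[w]$, and on each of
them the conditional law of $z$ is $\mu$. It follows that
\begin{equation}\label{eq:hole}
\mu([w]\setminus E)\geq\alpha\,\mu[w].
\end{equation}

Now let $u$ be any word, and choose $q$ so that the row $k=q-1$ lies above the
end of $u$. Almost every path in $[u]$ reaches this row, since it contains
infinitely many steps $v$ and no step skips a row. Stopping each path at its
first arrival partitions $[u]$, up to a null set, into cylinder sets that satisfy
\eqref{eq:hole}. Thus $\mu(B\setminus E)\geq\alpha\,\mu(B)$ for every cylinder
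set $B$, and hence for every Borel set $B$. Taking $B=E$ gives $\mu(E)=0$, a
contradiction.
\end{proof}

\section{Remarks}

(1) In \cite{P} the measures are labeled by $\alpha$. We use $\beta$ because
$\alpha=\beta(1-\beta)/(1+\beta)$ is at most $3-2\sqrt2$ and does not change when
$\beta$ and $\gamma$ are exchanged. The family is the same. The two solutions of
\eqref{eq:weights} with $\alpha=0$ give the point masses on the axes.

(2) Lemma \ref{lem:corner} is the only step that depends on the particular order
$v<d<h$ in an essential way. The proof of Theorem \ref{thm:Del} rests on the fact
that the steps commute, and the geometry of the graph enters only through the
relation $\mu[d]=\mu[hv]$.

(3) The proof of Theorem \ref{thm:total} excludes any eigenvalue $\lambda$ of
prime order because $\lambda^{D(n,k)}$ avoids $1$ on entire rows. It does not
settle the question of weak mixing raised in \cite{P}.

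\end{document}
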